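\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{que}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\LO}{\mathrm{LO}(\omega)}
\newcommand{\K}{\mathbf{K}}
\newcommand{\fr}{Fra\"iss\'e }
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Blow-ups of Fra\"iss\'e structures and Ellis's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barto\v{s}ov\'a and Zucker showed that the Samuel compactification $S(G)$ differs from $E(M(G))$, the enveloping semigroup of the universal minimal flow, when $G$ is the automorphism group of a countable set, a random $K_m$-free graph, or a random uniform hypergraph. We give a short proof which treats all of these structures at once. The same construction yields their theorems on the smallest ideal of $S(S_\infty)$ and extends them to the other groups on the list. We also give an example showing that $S(G)$ and $E(M(G))$ can coincide for a non-compact automorphism group.
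\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare two compactifications of the automorphism group of a countable structure. Our main goal is a short proof of a theorem of Barto\v{s}ov\'a and Zucker \cite{BZ}, whose left-right conventions we follow.

Let $G$ be a Hausdorff topological group. By a \emph{$G$-flow} we mean a non-empty compact Hausdorff space on which $G$ acts continuously from the right, and by a \emph{$G$-map} a continuous equivariant map. A flow is \emph{minimal} when all of its orbits are dense. The \emph{universal minimal flow} $M(G)$ is the minimal flow, unique up to isomorphism, which maps onto every minimal flow.

The first compactification is the \emph{Samuel compactification} $S(G)$. Its continuous functions are exactly the extensions of the bounded functions on $G$ which are uniformly continuous for the left uniformity. For the second, recall that the \emph{enveloping semigroup} $E(X)$ of a flow $X$ is the closure in $X^X$ of the maps $x\mapsto xg$, $g\in G$. Both $S(G)$ and $E(M(G))$ are flows and semigroups, and the natural map $G\to E(M(G))$ extends to a surjective $G$-map $\phi\colon S(G)\to E(M(G))$. The question of whether $\phi$ is injective is known as Ellis's problem. Pestov found many groups for which it is not, and proposed the following.

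\begin{conj}[\cite{P}]
\label{Pestov}
The map $\phi$ is an isomorphism only when $G$ is precompact.
\end{conj}

For $\mathbb{Z}$, this goes back to Furstenberg \cite{F} and was proved by Glasner and Weiss \cite{GW1}. Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ} proved it for all discrete groups. For automorphism groups, with the topology of pointwise convergence, the first main theorem of \cite{BZ} reads as follows.

\begin{theorem}
\label{Main}
Let $G = \aut{\K}$, where $\K$ is one of these structures:
\begin{itemize}
\item a countably infinite set with no relations,
\item the random $K_m$-free graph, for some $m\geq 3$,
\item the random $r$-uniform hypergraph, for some $r\geq 2$.
\end{itemize}
Then $S(G)\not\cong E(M(G))$.
\end{theorem}

The proof in \cite{BZ} translates the problem into one about the Boolean algebras generated by minimal sets of embeddings, classifies those sets, and then counts patterns separately for each kind of structure. The count requires extending many edges to copies of a given finite structure while adding few vertices. This is done with Baranyai's theorem \cite{B} for hypergraphs, and with the Ramsey bound of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} for $K_m$-free graphs.

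We replace these steps by one observation. If each vertex of $\K$ is blown up to an infinite set of twins, the resulting structure embeds back into $\K$, and the straight lines through the blow-up are copies of $\K$ which pairwise share at most one vertex. We put a complete graph on some of these copies and an empty graph on the rest. A single inequality shows that finitely many linear orders cannot tell the two kinds of copy apart, and compactness gives two points of $S(G)$ with the same image under $\phi$. Apart from generalities on flows and \fr limits, the only input is the computation of $M(G)$ from \cite{KPT}, which is also the starting point of \cite{BZ}.

The same two points give the other theorems from the introduction of \cite{BZ}. Write $K(S(G))$ for the smallest two-sided ideal of $S(G)$, and $J(Y)$ for the set of idempotents in $Y\subseteq S(G)$. A \emph{retraction} is a $G$-map from $S(G)$ onto a minimal subflow of $S(G)$ which fixes that subflow pointwise.

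\begin{theorem}
\label{Ideal}
For $G$ as in Theorem \ref{Main}, there are two distinct points of $K(S(G))$ on which every retraction takes the same value.
\end{theorem}

\begin{theorem}
\label{Idempotents}
For $G$ as in Theorem \ref{Main}, there are distinct minimal subflows $M_0, M_1$ of $S(G)$ such that $J(M_0)\cup J(M_1)$ is closed under multiplication.
\end{theorem}

In \cite{BZ} these are proved for $G = S_\infty$, by a separate argument with thick ultrafilters. Here each takes a few lines.

The idea of playing the number of linear orders against the number of arbitrary patterns is taken from \cite{BZ}. Using many nearly disjoint copies in such a count goes back to Ne\v{s}et\v{r}il and R\"odl \cite{NR}, and nearly disjoint cliques also appear in an argument of Bernshteyn in \cite[Section 5]{BZ}. Ne\v{s}et\v{r}il and Pudl\'ak \cite{NP} use a similar count for the Boolean dimension of posets. Lines in a grid are a standard source of nearly disjoint sets.

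One might hope to simplify further and use only that $G$ is non-compact and $M(G)$ is metrizable. It is conjectured at the end of \cite[Section 4]{BZ} that this suffices. Our last theorem, which we have not seen in the literature, shows that it does not, and so also disproves Conjecture \ref{Pestov}. It is not used in the other proofs.

\begin{theorem}
\label{Example}
There is a closed, non-precompact subgroup $G$ of $S_\infty$ such that $M(G)$ is metrizable and $\phi\colon S(G)\to E(M(G))$ is an isomorphism.
\end{theorem}

Section 2 collects the background. Theorem \ref{Main} is proved in section 3, Theorems \ref{Ideal} and \ref{Idempotents} in section 4, and Theorem \ref{Example} in section 5.

\section{The Samuel compactification and the flow of linear orders}

In this section, we fix notation and state the results that we quote. The first is standard; see \cite{E}, \cite{U}, and \cite{HS}.

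\begin{fact}
\label{Samuel}
Let $G$ be a topological group and $X$ a $G$-flow.
\begin{enumerate}
\item For each $x\in X$, the map $g\mapsto xg$ extends uniquely to a $G$-map $S(G)\to X$, written $p\mapsto xp$, whose image is the orbit closure of $x$. Hence every $G$-map $\psi\colon S(G)\to X$ satisfies $\psi(p) = \psi(1_G)p$.
\item The case $X = S(G)$ defines the multiplication on $S(G)$. For every flow $X$ we have $x(pq) = (xp)q$, and $\phi(p)$ is the map $x\mapsto xp$ on $M(G)$.
\item Every minimal subflow of $S(G)$ is isomorphic to $M(G)$, and the union of the minimal subflows is $K(S(G))$.
\end{enumerate}
\end{fact}

From now until the end of section 4, $\K$ is one of the structures in Theorem \ref{Main}, its vertex set is $\omega$, and $G = \aut{\K}$. We identify $n<\omega$ with $\{0,\dots,n-1\}$. As a \fr limit, $\K$ has two familiar properties. It is \emph{ultrahomogeneous}: isomorphisms between its finite substructures extend to automorphisms. It is also \emph{universal}: it embeds every countable set, $K_m$-free graph, or $r$-uniform hypergraph, respectively.

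For a binary relation $x$ on $\omega$ and an injection $f\colon A\to\omega$, let $xf$ be the pullback of $x$ to $A$:
\[
(a,b)\in xf \iff (f(a),f(b))\in x.
\]
Taking $f\in G$ makes the space $2^{\omega\times\omega}$ of binary relations a $G$-flow. The complete graph and the empty graph on $\omega$ are fixed points, and the linear orders form a subflow $\LO$. The following is due to Glasner and Weiss \cite{GW2} for $S_\infty$ and to Kechris, Pestov, and Todorcevic in general.

\begin{fact}[\cite{KPT}, Theorem 8.1]
\label{KPT}
For $G$ as in Theorem \ref{Main}, we have $M(G)\cong\LO$.
\end{fact}

\section{Ellis's problem via lines in a blow-up}

In this section, we construct $p\neq q\in S(G)$ with $\phi(p)=\phi(q)$.

Let $\K'$ be the \emph{blow-up} of $\K$. Its vertex set is $\omega\times\omega$, and a set of vertices is an edge exactly when the first coordinate projection maps it bijectively onto an edge of $\K$. (If $\K$ has no relations, neither does $\K'$.) The blow-up of an $r$-uniform hypergraph is $r$-uniform. The blow-up of a $K_m$-free graph is $K_m$-free, since a clique projects injectively onto a clique. So in every case we can fix an embedding $\iota\colon\K'\to\K$. For $z=(s,t)\in\omega^2$, define
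\[
e_z\colon\K\to\K,\qquad e_z(c)=\iota(c,\,s+tc).
\]
Each $e_z$ is an embedding, by the definition of $\K'$. Two distinct lines meet at most once, so for $z\neq w$ the ranges of $e_z$ and $e_w$ share at most one vertex.

Next fix $R\subseteq\omega^2$ in which every finite pattern occurs. By this we mean that for every $N$ and every $P\subseteq N\times N$, there is $z_0\in\omega^2$ with
\[
P=\{z\in N\times N: z_0+z\in R\}.
\]
To get $R$, place the countably many patterns on pairwise disjoint squares.

\begin{lemma}
\label{Count}
Let $x_1,\dots,x_k\in\LO$ and $n\geq 1$. There are $z\in R$ and $w\in\omega^2\setminus R$ such that for each $i\leq k$, the orders $x_ie_z$ and $x_ie_w$ agree on $n$.
\end{lemma}

\begin{proof}
Let $\tau(z)$ be the $k$-tuple of restrictions of $x_1e_z,\dots,x_ke_z$ to $n$. If the lemma fails, then $\tau(z)$ determines whether $z\in R$. Fix $N$, and let $V = n\times nN$, a set of size $n^2N$. Given $z_0=(s_0,t_0)$, define an injection $f\colon V\to\omega$ by $f(c,j)=\iota(c,\,s_0+t_0c+j)$. For $s,t<N$ and $c<n$, we have $s+tc<nN$ and
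\[
e_{z_0+(s,t)}(c)=f(c,\,s+tc).
\]
So the $k$ linear orders $x_1f,\dots,x_kf$ on $V$ determine $\tau(z_0+z)$ for every $z\in N\times N$, by a rule which does not depend on $z_0$. They therefore determine the pattern of $R$ at $z_0$. Since every pattern occurs,
\[
2^{N^2}\leq \big((n^2N)!\big)^k\leq (n^2N)^{kn^2N}.
\]
As $n$ and $k$ are fixed, the right side is $2^{O(N\log N)}$, which is a contradiction for large $N$.
\end{proof}

Let $T$ be the graph on $\omega$ in which two distinct vertices are adjacent when both lie in the range of $e_z$ for some $z\in R$. This graph has nothing to do with the edges of $\K$; it is just a point of the flow $2^{\omega\times\omega}$. Since no two vertices lie in two of the ranges,
\begin{equation}
\label{Colour}
Te_z \text{ is complete for } z\in R,\qquad Te_w\text{ is empty for } w\notin R.
\end{equation}

\begin{prop}
\label{Pair}
There are $p,q\in S(G)$ such that $xp=xq$ for all $x\in\LO$, while $Tp$ is the complete graph and $Tq$ is the empty graph.
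\end{prop}

\begin{proof}
For $n\geq1$ and finite $F\subseteq\LO$, let $Z(n,F)$ be the set of $(p,q)\in S(G)^2$ such that $xp$ and $xq$ agree on $n$ for all $x\in F$, $Tp$ is complete on $n$, and $Tq$ is empty on $n$. This set is closed, and it shrinks as $n$ and $F$ grow.

It is also non-empty. Take $z$ and $w$ from Lemma \ref{Count} applied to $F$ and $n$, and use ultrahomogeneity to extend $e_z|_n$ and $e_w|_n$ to $g,h\in G$. By \eqref{Colour}, we have $(g,h)\in Z(n,F)$. By compactness, some $(p,q)$ belongs to every $Z(n,F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $p$ and $q$ from Proposition \ref{Pair}. They are distinct because $Tp\neq Tq$, and $\phi(p)=\phi(q)$ by Fact \ref{KPT}. So $\phi$ is not injective.

Nor is there any other isomorphism of flows. By Fact \ref{Samuel}(1), every $G$-map $S(G)\to M(G)$ identifies $p$ and $q$, whereas the coordinate projections $E(M(G))\to M(G)$ are $G$-maps which separate points.
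\end{proof}

\section{The smallest ideal}

In this section, we move $p$ and $q$ into $K(S(G))$. Fix a minimal subflow $L\subseteq S(G)$, and set $M_0=pL$ and $M_1=qL$. These are images of $L$ under $G$-maps, so they are minimal subflows. The complete and empty graphs are fixed points, so $Ty$ is complete for all $y\in M_0$ and empty for all $y\in M_1$. Hence $M_0\cap M_1=\emptyset$. On the other hand, each $y\in K(S(G))$ lies in a flow isomorphic to $\LO$, so $yp=yq$, and
\begin{equation}
\label{Same}
y(p\ell)=y(q\ell)\qquad\text{for all } y\in K(S(G))\text{ and }\ell\in L.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Ideal}]
For any $\ell\in L$, the points $p\ell$ and $q\ell$ are distinct and lie in $K(S(G))$. A retraction $\psi$ is left multiplication by $\psi(1_G)\in K(S(G))$, so $\psi(p\ell)=\psi(q\ell)$ by \eqref{Same}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Idempotents}]
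Let $u,v\in J(M_0)\cup J(M_1)$. By symmetry, assume $u\in M_0$. There is $v'\in M_0$ with $yv=yv'$ for all $y\in K(S(G))$: take $v'=v$ if $v\in M_0$, and $v'=p\ell$ if $v=q\ell\in M_1$. Since $M_0=uS(G)$ and $uu=u$, the point $u$ is a left identity for $M_0$. So $uv=uv'=v'$, and
\[
v'v'=v'v=uvv=uv=v'.
\]
Thus $uv\in J(M_0)$.
\end{proof}

\section{A group with $S(G)\cong E(M(G))$}

The argument of section 3 works because a point of $M(G)$ carries little information about a finite set of vertices. In this last section, we build a group for which it carries as much as possible. We quote Pestov's theorem \cite{P} that $H=\aut{\mathbb{Q},<}$ is \emph{extremely amenable}, meaning that every $H$-flow has a fixed point. The computation of $M(G)$ below is routine; see \cite{Ba} for universal minimal flows of extensions by compact groups. The additive structure of a full shift was already used in connection with this problem by Furstenberg \cite{F}.

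\begin{proof}[Proof of Theorem \ref{Example}]
Let $D$ be the set of finite subsets of $\mathbb{Q}$, and let $C$ be the compact group $(\mathbb{Z}/2\mathbb{Z})^D$. The group $H$ acts on $C$ by $(xh)(A)=x(h[A])$. Let $G=H\ltimes C$, with the product topology and the multiplication
\[
(h,a)(h',a')=(hh',\,ah'+a').
\]
The formula $(h,a)(A,i)=(h[A],\,i+a(A))$ defines a faithful action of $G$ on the countable set $D\times\mathbb{Z}/2\mathbb{Z}$, and the topology of $G$ is that of pointwise convergence. Being Polish, $G$ is thus a closed subgroup of $S_\infty$.

For $A\in D$, let $U_A$ be the pointwise stabilizer of $\mathcal{P}(A)\times\mathbb{Z}/2\mathbb{Z}$. These open subgroups form a base at the identity. As $h$ preserves order, $h[A]$ determines $h|_A$. So two elements of $G$ lie in the same left coset of $U_A$ exactly when they give the same pair $(h[A],\,a|_{\mathcal{P}(A)})$. In particular, $U_A$ has infinite index for $A\neq\emptyset$, and $G$ is not precompact.

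Let $G$ act on $C$ by $x(h,a)=xh+a$. This action is continuous and transitive, so $C$ is a minimal flow. If $X$ is any minimal flow, choose $y\in X$ fixed by $H\times\{0\}$. Since $(1,x)(h,a)=(h,0)(1,xh+a)$, the map $x\mapsto y(1,x)$ is a $G$-map from $C$ to $X$, and it is onto by minimality. Hence $M(G)\cong C$, which is metrizable.

It remains to show that $\phi$ is injective. Call $Y\subseteq G$ \emph{visible} if its indicator function is the restriction to $G$ of $\theta\circ\phi$ for some continuous $\theta\colon E(C)\to\{0,1\}$. The visible sets form a Boolean algebra, which contains $\{g:(xg)(A)=1\}$ for every $x\in C$ and $A\in D$. For $g=(h,a)$, we have
\[
(0g)(A)=a(A)\qquad\text{and}\qquad (xg)(A)+(0g)(A)=x(h[A]).
\]
By the first identity, every condition on $a|_{\mathcal{P}(A)}$ defines a visible set. By the second, so does every condition on $h[A]$, because $x$ is an arbitrary function on $D$. There are only finitely many possibilities for $a|_{\mathcal{P}(A)}$, so every union of left cosets of $U_A$ is visible.

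Each bounded left uniformly continuous function on $G$ is a uniform limit of linear combinations of indicators of such unions. Therefore the continuous functions which factor through $\phi$ are dense among all continuous functions on $S(G)$, and $\phi$ is injective.
\end{proof}

The example uses finite subsets of $\mathbb{Q}$ of every size, while the structures in Theorem \ref{Main} have at most one relation. This suggests the following.

\begin{que}
If $\K$ is a countably infinite ultrahomogeneous structure in a finite relational language and $G=\aut{\K}$, must $S(G)\not\cong E(M(G))$?
\end{que}

\end{document}
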